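\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\DD}{\mathfrak{d}}
\newcommand{\INT}[1]{[\![#1]\!]}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Sharp conditions for the asymptotic freeness of Wigner tensors}
\author{Claude}
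\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonnin and Bordenave proved that a Gaussian symmetric tensor is asymptotically free from every family of deterministic tensors with bounded trace invariants. They conjectured the same for non-Gaussian Wigner tensors under a moment assumption. We show that the conjecture fails for every non-Gaussian law, and we determine what remains true. For a Wigner tensor of order $p\geq 2$, it holds for deterministic tensors of even orders exactly when the moments of order less than $2p/(p-1)$ are finite. It holds for vectors and matrices exactly when the moments of order less than $4$ are finite. For tensors of arbitrary orders, we find the exact relation between the delocalization of the vectors generated by the family, the number of finite moments and the number of Gaussian moments.
\end{abstract}

\section{Introduction}

Gaussian matrices are asymptotically free from deterministic matrices \cite{Voi}, and this remains true for all Wigner matrices with finite moments, see \cite{Dyk,AGZ,MSbook}. Several extensions of free probability to tensors have been proposed recently \cite{KMW,BB,CGL,NP}. We work with that of Bonnin and Bordenave \cite{BB}. They proved asymptotic freeness for Gaussian tensors under the natural boundedness assumption on the deterministic tensors. For other entries, they needed all moments and a stronger assumption on the deterministic tensors, which they conjectured to be superfluous. The purpose of this paper is to settle this question. We obtain the following results.

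\begin{enumerate}[-]
\item The conjecture is false: the conclusion of the Gaussian theorem characterizes the Gaussian law.
\item We list the sets of orders of the deterministic tensors for which the conjecture is true, with a necessary and sufficient moment condition in each case.
\item For arbitrary orders, we replace the stronger assumption of \cite{BB} by an optimal condition which involves only vectors.
\item When all moments are finite, the convergence is almost sure, at rate $N^{-1/2+o(1)}$.
\end{enumerate}

We write $\INT{N}=\{1,\ldots,N\}$. The notation $a_N\prec b_N$ means that $a_N=O(N^\veps b_N)$ for every $\veps>0$. Constants $C$ do not depend on $N$, and we usually omit $N$ from the notation.

\subsection{Trace invariants and freeness}

\paragraph{Maps and words.} A tensor of order $q$ is an element of $(\dC^N)^{\otimes q}$. A map is a finite graph, with loops and multiple edges allowed, in which the half-edges at each vertex are ordered and some half-edges may be left unmatched. Suppose that each vertex $v$ carries a tensor $T_v$ whose order is the degree of $v$. Summing over one index per edge gives a tensor with one leg per unmatched half-edge. If all half-edges are matched, the map $\MM$ is a {\em trace map}, and its value is
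$$
\MM((T_v)_v)=N^{-\gamma(\MM)}\sum_{i\in\INT{N}^{E(\MM)}}\prod_v (T_v)_{i_{\partial v}}.
$$
Here $\gamma(\MM)$ is the number of connected components and $\partial v$ is the list of edges at $v$.

A {\em word} in a family of tensors is the tensor defined by a connected map, independent of $N$, which has at least one unmatched half-edge and whose vertices carry members of the family. A word of order $1$ is a {\em vector word}.

\paragraph{Deterministic families.} Throughout, $\cA$ is a finite family of deterministic tensors of fixed orders, closed under complex conjugation. The basic assumption of \cite{BB} is:
\begin{enumerate}
\item[(A1)] The value of every trace map in the members of $\cA$ is bounded in $N$.
\end{enumerate}
Their assumption (A2) asks for the same bound for hyper-maps, in which an index may be shared by more than two half-edges. It is much more restrictive. For example, it fails as soon as $\cA$ contains the identity matrix $I_N$ and the unitary Fourier matrix $U$, since $\sum_j(\sum_kU_{jk})^3=N^{3/2}$.

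\paragraph{Freeness.} We recall the definition of \cite[Section 2]{BB} for two families. A switch replaces two edges $\{e_1,e_2\}$, $\{e_3,e_4\}$ by $\{e_1,e_3\}$, $\{e_2,e_4\}$. A trace map is minimal if no switch increases its number of components. Consider a trace map in which each vertex is colored by one of the families. The vertex carries a fixed linear combination of words in this family and of the identities $N^{1-t}I_N^{\otimes t}$, with legs in any order. A {\em reduction} of this map is obtained by successive switches, each of which acts on two bicolored edges and increases the number of components. One stops the first time that every component is monochromatic or minimal.

The two families are {\em asymptotically free} (in probability) if the value of such a map tends to $0$ in probability whenever the following holds: each of its reductions has a component which is either non-monochromatic, or monochromatic with a value tending to $0$ in probability.

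We have made two conventions explicit. Words come from connected maps, since otherwise (A1) would not pass from a family to its words. Centering is understood in the limit, as for random matrices. The counterexamples of Subsection \ref{subsec:cum} are exactly centered, so they do not depend on the second convention.

\subsection{Asymptotic freeness for Wigner tensors}

\paragraph{The model.} For $i\in\INT{N}^p$ and $\sigma\in\mathrm{S}_p$, let $i_\sigma=(i_{\sigma(1)},\ldots,i_{\sigma(p)})$, and let $\cS_i$ be the number of $\sigma$ such that $i_\sigma=i$. Let $X=(X_i)_{i\in\INT{N}^p}$ be a real symmetric array whose entries are independent up to symmetry and centered, with $\dE X_i^2=\cS_i/(p-1)!$. The associated Wigner tensor is
$$
W=N^{-(p-1)/2}X.
$$
We denote it by $G$ when the entries are Gaussian. Let $\xi$ be a fixed centered variable with variance $1$. We say that $W$ has {\em type $\xi$} if each $X_i$ has the law of $(\dE X_i^2)^{1/2}\xi$. The classical cumulants are denoted by $\kappa_k$.

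\paragraph{The conjecture.} By \cite[Theorem 1]{BB}, if (A1) holds then $\cA$ and $\{G\}$ are asymptotically free. In \cite[Theorem 2]{BB}, this is extended to $W$ under (A2), for entries with bounded moments of all orders and with a law invariant under relabeling of $\INT{N}$. The authors conjecture that (A1) is enough under a suitable moment assumption.

Here is a simple obstruction. Let $x=\sqrt N e_1$ and $T=\sum_{j\geq 2}e_j^{\otimes 3}$. The family $\{x,T\}$ satisfies (A1). The coordinates of the vector $y=W(\cdot,x,\ldots,x)$ are single entries of $X$. Hence $N^{-1}T(y,y,y)\to\dE\xi^3$, whereas freeness requires the limit $0$.

\paragraph{The role of the orders.} Our first theorem says exactly for which orders the conjecture holds. We always allow matrices.

\begin{theorem}\label{th:orders}
Let $W$ have order $p\geq 2$ and type $\xi$, and let $\cO$ be a set of positive integers containing $2$. Then $W$ is asymptotically free from every family which satisfies (A1) and has its orders in $\cO$ if and only if
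\begin{enumerate}[(i)]
\item $\dE|\xi|^a<\infty$ for all $0<a<2p/(p-1)$, in the case where all elements of $\cO$ are even;
\item $\dE|\xi|^a<\infty$ for all $0<a<4$, in the case $\cO=\{1,2\}$;
\item $\xi$ is Gaussian, in all other cases.
\end{enumerate}
\end{theorem}

\paragraph{The role of localization.} The failure in case (iii) is caused by localized vectors. Let $\cV(\cA)$ be the set of vectors $x/\sqrt N$, where $x$ is a vector word in $\cA$ or $x=(1,\ldots,1)$. Under (A1), each of them is bounded in $\ell^2$. We say that $\cA$ is {\em $\theta$-delocalized} if $\|u\|_\infty\prec N^{-\theta/2}$ for all $u\in\cV(\cA)$.

\begin{theorem}\label{th:theta}
Let $W$ have order $p\geq 2$ and type $\xi$. Let $0<\theta\leq 1$ and $\tau=1/(\theta(p-1))$. Then $W$ is asymptotically free from every $\theta$-delocalized family satisfying (A1) if and only if
$$
\dE|\xi|^a<\infty\ \text{ for all } 0<a<2+2\tau \qquad\text{and}\qquad \kappa_k(\xi)=0\ \text{ for all integers } 3\leq k<2+\tau.
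$$
\end{theorem}

Assumption (A2) bounds $N^{-1}\sum_j|x_j|^{2k}$ for every vector word $x$ and every $k$. It therefore implies $1$-delocalization. Theorem \ref{th:theta} shows that $\theta=1/(p-1)$ is already enough when the fourth moment is finite. It also shows that no smaller $\theta$ is enough when $\dE\xi^3\neq0$.

\paragraph{General entries.} The positive statements do not require identically distributed entries, and they come from a comparison with the Gaussian case. For $\alpha\in(2,\infty]$, consider the assumption
\begin{enumerate}
\item[(X$_\alpha$)] $\sup_{N,i}\dE|X_i|^a<\infty$ for all $0<a<\alpha$.
\end{enumerate}

\begin{theorem}\label{th:main}
Let $p\geq 2$. Assume (A1) and one of the following.
\begin{enumerate}[(a)]
\item For some integer $l\geq 3$ and some $\alpha\in(l-1,\infty]$, assumption (X$_\alpha$) holds, $\kappa_k(X_i)=0$ for all $i$ and $3\leq k<l$, and for all $u,v\in\cV(\cA)$,
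\begin{align}
\|u\|_l^{l(p-2)}\,\|v\|_{2l-2}^{l-1}&\prec N^{-1/2},\label{eq:D}\\
\|u\|_\alpha^{\alpha(p-1)}&\prec N^{-1}\qquad\text{(required only if $\alpha<\infty$).}\label{eq:T}
\end{align}
\item The members of $\cA$ are vectors and matrices, and (X$_4$) holds.
\end{enumerate}
Then, for every trace map $\MM$ whose vertices carry members of $\cA$ or the random tensor,
\begin{equation}\label{eq:univ}
\MM(\cA,W)-\dE\,\MM(\cA,G)\longrightarrow 0\quad\text{in probability},
\end{equation}
and $\cA$ and $\{W\}$ are asymptotically free. If moreover (X$_\infty$) holds, then the difference in \eqref{eq:univ} has $L^r$ norm $\prec N^{-1/2}$ for every finite $r$, and it tends to $0$ almost surely.
\end{theorem}

For $l=3$ there is no condition on the cumulants, and \eqref{eq:D} reads $\|u\|_3^{3(p-2)}\|v\|_4^2\prec N^{-1/2}$. Our last result shows that \eqref{eq:D} is sharp for vectors of any shape.

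\begin{theorem}\label{th:sharp}
Let $W$ have order $p\geq2$ and type $\xi$, where $\xi$ has finite moments of all orders and $\kappa_l(\xi)\neq 0$ for some $l\geq3$. Let $u,v$ be sequences of vectors, bounded in $\ell^2$, for which \eqref{eq:D} fails. Then there is a family $\cA$ which satisfies (A1), is not asymptotically free from $W$, and is such that every $u'\in\cV(\cA)$ satisfies
$$
\|u'\|_q\leq C\big(\|u\|_q+\|v\|_q+N^{1/q-1/2}\big),\qquad 1\leq q\leq\infty .
$$
\end{theorem}

These statements are optimal for classes of families. We do not claim that (a) or (b) is necessary for one given family. The restriction $p\geq2$ cannot be removed, even under (A2), see Remark \ref{rk:p1}.

\paragraph{Related work.} The closest result is \cite[Theorem 2]{BB}, which for $p\geq2$ is contained in Theorem \ref{th:main}(a). Universality for the trace invariants of a random tensor alone is due to Gurau \cite{Gur} and Bonnin \cite{Bon}. Bonnin and Imbert \cite{BI} treat heavy-tailed models, whose limits are different. Au and Garza-Vargas \cite{AGV} proved universality, under (X$_\infty$), for the joint moments of the matrices obtained by contracting $W$ with arbitrary unit vectors. These moments are particular trace maps in case (b).

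For $p=2$, tensor networks were compared with their Gaussian versions in the study of approximate message passing by Wang, Zhong and Fan \cite{WZF} and by Lovig, Wang and Fan \cite{LWF}. The latter assume a bound on hyper-maps of the same kind as (A2). They also observe that a vector with a coordinate of size $\sqrt N$ destroys universality by exposing a column of the matrix. This is the mechanism of the simple obstruction above.

We treat Gaussian pairings by the count of connected components used in \cite{BB}. Bounding sums over graphs by norms of their factors is classical for matrices, see \cite{MS}, and so is the use of such bounds in cumulant expansions, see \cite{EKS}. The main new point is Proposition \ref{prop:deloc}: once the deterministic part of a map is contracted into words, (A1) controls the non-Gaussian terms up to a factor which depends only on the vector words. The counterexamples use Good's formula for cumulants \cite{Good}, together with a rank one tensor which raises a small non-Gaussian correction to a large power.

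\subsection{Organisation of the paper}

Section \ref{sec:exp} reduces the comparison with the Gaussian case to bounds on certain diagrams. Section \ref{sec:pos} establishes these bounds and proves Theorem \ref{th:main}. Section \ref{sec:neg} constructs the counterexamples and proves Theorems \ref{th:orders}, \ref{th:theta} and \ref{th:sharp}.

\section{Cumulant expansion of trace maps}\label{sec:exp}

In this section and the next we assume (A1). We add $I_N$ to $\cA$, which preserves (A1) and creates no new vector word. A vertex which carries the random tensor is called a random vertex. By inserting $I_N$ on edges, we may assume that no edge has both ends at random vertices.

\subsection{Diagrams}

Let $Y=(Y_i)_{i\in\INT{N}^p}$ be a real symmetric array whose entries are independent up to symmetry and have finite moments. It will be $X$ or a truncation of $X$. We set $W_Y=N^{-(p-1)/2}Y$ and
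$$
\Delta_k(i)=\kappa_k(Y_i)-\IND_{k=2}\,\frac{\cS_i}{(p-1)!},\qquad k\geq1.
$$

A {\em diagram} $\DD$ is a trace map as above in which every component contains a random vertex, together with a partition of its random vertices into blocks. Deleting the random vertices leaves a collection of words in $\cA$, which we call the {\em pieces} of $\DD$. Give each block $b$ a multi-index $i_b=(i_{b,1},\ldots,i_{b,p})\in\INT{N}^p$, and put the index $i_{b,s}$ on the $s$-th edge of every vertex of $b$. This selects an entry $T(i)$ of each piece $T$. If $\DD$ has $n$ random vertices, its weight is
$$
\Omega(\DD)=N^{-n(p-1)/2}\sum_{(i_b)_b}\ \prod_b|\Delta_{|b|}(i_b)|\prod_T|T(i)|.
$$
We write $\gamma(\DD)$ for the number of components of the underlying map. The empty diagram has weight $1$ and $\gamma=0$.

\begin{proposition}\label{prop:exp}
Let $\MM$ be a connected trace map with $n$ random vertices and let $r\geq2$ be even. There is a finite set $\cD$ of diagrams with at most $rn$ random vertices, depending only on $\MM$ and $r$, such that for every $Y$,
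$$
\dE\big|\MM(\cA,W_Y)-\dE\,\MM(\cA,G)\big|^r\leq CN^{-r/2}\max_{\DD\in\cD}N^{-\gamma(\DD)/2}\,\Omega(\DD).
$$
Moreover $\dE\,\MM(\cA,G)=O(1)$.
\end{proposition}

\begin{proof}
By independence, the joint cumulant of $Y_{i^1},\ldots,Y_{i^k}$ is
\begin{equation}\label{eq:cum}
\frac{\IND_{k=2}}{(p-1)!}\sum_{\sigma\in\mathrm{S}_p}\IND(i^2=i^1_\sigma)\;+\;\frac{\Delta_k(i^1)}{\cS_{i^1}^{\,k-1}}\sum_{\sigma_2,\ldots,\sigma_k\in\mathrm{S}_p}\ \prod_{t=2}^k\IND(i^t=i^1_{\sigma_t}).
\end{equation}
Let $\MM_1,\ldots,\MM_r$ be copies of $\MM$, half of them with conjugated tensors. The moment-cumulant formula and \eqref{eq:cum} express $\dE\prod_t\MM_t(\cA,W_Y)$ as a sum over configurations. A configuration is a partition of the random vertices into Gaussian pairs, which use the first term of \eqref{eq:cum}, and blocks, which use the second, together with a choice of the permutations.

Call a copy inert if all its random vertices are matched among themselves by Gaussian pairs. An inert copy factors out of the contribution of a configuration, and the sum over its pairings is $\dE\,\MM_t(\cA,G)$. By inclusion-exclusion, the moment to be bounded is the sum over the configurations with no inert copy. We fix such a configuration.

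We remove the Gaussian pairs one at a time. Removing a pair deletes its two vertices, joins the half-edges facing them by $p$ new edges, and produces a factor $N^{-(p-1)}/(p-1)!$. Every component which arises from the one or two components containing the pair contains a new edge. So the number of components increases by at most $p-1$. It increases by at most $p-2$ if the two vertices were in different components.

Group the copies into the classes connected by Gaussian pairs. Suppose that a class $K$ has $r_K$ copies and $g_K$ pairs. Remove first $r_K-1$ pairs forming a spanning tree of the copies, then the others. Each of these first pairs joins different components, so the resulting map has
$$
c_K\leq r_K+(p-1)g_K-(r_K-1)=1+(p-1)g_K
$$
components. Let $c'_K$ of them contain a random vertex. By (A1), the sum over the indices of each of the others is $O(N)$.

The components which contain random vertices form a diagram $\DD$, once we reorder the edges at these vertices according to the permutations. We have $\gamma(\DD)=\sum_Kc'_K$. Since $\cS_i\geq1$, the modulus of the contribution of the configuration is at most
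$$
CN^{-r}\,\Omega(\DD)\prod_KN^{c_K-c'_K-(p-1)g_K}\leq CN^{-r}\,N^{-\gamma(\DD)/2}\,\Omega(\DD)\prod_KN^{1-c'_K/2}.
$$
No copy is inert, so each class has $r_K\geq2$ or $c'_K\geq1$. In both cases $1-c'_K/2\leq r_K/2$, and the first claim follows. The same count for one copy with only Gaussian pairs gives the second claim.
\end{proof}

\subsection{Norms of words and truncated cumulants}

The next lemma contains all that we shall still need from (A1).

\begin{lemma}\label{le:rows}
A vector word $x$ satisfies $\|x\|_2\leq C\sqrt N$. A word $T$ of order at least $2$ satisfies
$$
\rho(T):=\max_{s,j}\Big(\sum_{i\,:\,i_s=j}|T_i|^2\Big)^{1/2}\prec1 .
$$
\end{lemma}

\begin{proof}
The quantity $N^{-1}\|x\|_2^2$ is the value of a connected trace map. For the second claim, contract $T$ with $\bar T$ along all legs except the $s$-th. Since $T$ has order at least $2$, the result is a word $M$. It is a positive semi-definite matrix whose diagonal entries are the sums above. By (A1), $M_{jj}^k\leq\Tr M^k\leq C_kN$ for every $k$.
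\end{proof}

\begin{lemma}\label{le:trunc}
Let $a>2$ and $K\geq1$. Let $Z$ be a real variable with $\dE|Z|^a\leq C_0$, and set $Z'=Z\IND_{|Z|\leq K}$. Then
$$
|\kappa_k(Z')-\kappa_k(Z)|\leq CK^{k-a}\ \text{ if } k\leq a,\qquad |\kappa_k(Z')|\leq CK^{k-a}\ \text{ if }k>a,
$$
where $C$ depends only on $k$, $a$ and $C_0$.
\end{lemma}

\begin{proof}
For $j\leq k\leq a$, the $j$-th moments of $Z$ and $Z'$ are bounded and differ by at most $C_0K^{j-a}\leq C_0K^{k-a}$. The cumulant $\kappa_k$ is a polynomial in these moments. For $k>a$, H\"older's inequality gives $|\kappa_k(Z')|\leq C\dE|Z'|^k\leq CK^{k-a}$.
\end{proof}

\section{Asymptotic freeness for Wigner and deterministic tensors}\label{sec:pos}

\subsection{Bounds on diagrams}

Fix a finite set $\cD$ of diagrams, and let $\cU$ be the finite set of their pieces of order $1$. We define
$$
\nu_j=N^{-1/2}\Big(1+\sum_{x\in\cU}|x_j|\Big),\qquad j\in\INT{N}.
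$$
By Lemma \ref{le:rows},
\begin{equation}\label{eq:nu}
N^{-1/2}\leq\nu_j\leq C,\qquad\|\nu\|_2\leq C,\qquad\|\nu\|_1\leq C\sqrt N .
\end{equation}
For $i\in\INT{N}^p$, $s\in\INT{p}$ and $k\geq1$, we set
$$
\eta_s(i)=\prod_{t\neq s}\nu_{i_t},\qquad\eta(i)=\max_s\eta_s(i),\qquad F_k(j)=\sum_{i\,:\,i_1=j}|\Delta_k(i)|\,\eta_1(i)\,\eta(i)^{k-1}.
$$
The functions $\Delta_k$ and $\eta$ are symmetric. Hence $F_k$ is unchanged if the leg $1$ is replaced by any other leg $s$ in its definition.

\begin{proposition}\label{prop:deloc}
For every $\DD\in\cD$, we have $\Omega(\DD)\prec N^{\gamma(\DD)/2}\prod_b\|F_{|b|}\|_2$.
\end{proposition}

\begin{proposition}\label{prop:mat}
Assume that $\cA$ consists of vectors and matrices, and let $\DD\in\cD$ have $n$ random vertices. Assume that for some $L=L_N$ and all $i$,
$$
|\Delta_3(i)|\leq L^3\qquad\text{and}\qquad|\Delta_k(i)|\leq L^k\prod_{s=1}^p\nu_{i_s}^{2-k/2}\quad\text{for }k\in\INT{n}\setminus\{3\}.
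$$
Then $\Omega(\DD)\prec N^{\gamma(\DD)/2}L^n$.
\end{proposition}

The following lemma explains the form of condition \eqref{eq:D}.

\begin{lemma}\label{le:Lambda}
Let $p\geq2$ and let $c\geq2$ be real. The $\ell^2$ norm $\Lambda_c$ of the function $j\mapsto\sum_{i:i_1=j}\eta_1(i)\eta(i)^{c-1}$ satisfies
$$
\Lambda_c\leq C\sqrt N\,\|\nu\|_c^{c(p-2)}\|\nu\|_{2c-2}^{c-1}\leq C'\big(N\|\nu\|_c^{c(p-1)}\big)^{1/2}.
$$
\end{lemma}

\begin{proof}
We use $\eta^{c-1}\leq\sum_s\eta_s^{c-1}$. A term $s\neq1$ gives the function $\nu_j^{c-1}\|\nu\|_1\|\nu\|_c^{c(p-2)}$. The term $s=1$ gives the constant function $\|\nu\|_c^{c(p-1)}$, and $\|\nu\|_c^c\leq\|\nu\|_2\|\nu\|_{2c-2}^{c-1}$ by the Cauchy-Schwarz inequality. With \eqref{eq:nu}, this proves the first inequality. The second follows from $\|\nu\|_{2c-2}^{2c-2}\leq C\|\nu\|_c^c$ and $\|\nu\|_c\leq C$, since $2p-3\geq p-1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

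First let $\MM$ be connected, with $n$ random vertices. Given an even $r$, we take the set $\cD$ of Proposition \ref{prop:exp} and the associated vector $\nu$. They do not depend on $Y$.

\paragraph{Case (a).} The vector $\nu$ is the sum of the moduli of finitely many elements of $\cV(\cA)$. So \eqref{eq:D} and \eqref{eq:T} hold with $u=v=\nu$.

If (X$_\infty$) holds, we take $Y=X$. Then $\Delta_k$ vanishes for $k<l$ and is bounded for $k\geq l$. Since $\eta\leq C$, Lemma \ref{le:Lambda} gives $\|F_k\|_2\leq C\Lambda_l\prec1$. Propositions \ref{prop:exp} and \ref{prop:deloc} now give the $L^r$ bound.

Otherwise $\alpha<\infty$. We take $r=2$ and fix $\veps>0$ with $4n\veps<1$. Choose $a\in(l-1,\alpha)$ such that $(\alpha-a)(p-1)\leq2\veps$, and note that $a>2$. Since $\nu_j\geq N^{-1/2}$, condition \eqref{eq:T} gives
\begin{equation}\label{eq:Ta}
N\|\nu\|_a^{a(p-1)}\leq N^{1+\veps}\|\nu\|_\alpha^{\alpha(p-1)}\prec N^\veps .
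\end{equation}
We truncate each entry at its own level:
$$
Y_i=X_i\IND_{|X_i|\leq K_i},\qquad K_i=N^\veps/\eta(i).
$$
The array $Y$ is symmetric, and $K_i\geq1$ for large $N$. By Markov's inequality and \eqref{eq:Ta},
$$
\dP(Y\neq X)\leq CN^{-a\veps}\sum_i\eta(i)^a\leq CN^{1-a\veps}\|\nu\|_a^{a(p-1)}\prec N^{-\veps}.
$$
Lemma \ref{le:trunc} gives $|\Delta_k(i)|\leq CK_i^{k-a}+C\IND_{k\geq l}$ for every $k\geq1$. Therefore
$$
|\Delta_k(i)|\,\eta(i)^{k-1}\leq CN^{k\veps}\eta(i)^{a-1}+C\eta(i)^{l-1}.
$$
By Lemma \ref{le:Lambda}, \eqref{eq:Ta} and \eqref{eq:D}, we get $\|F_k\|_2\leq CN^{k\veps}\Lambda_a+C\Lambda_l\prec N^{2k\veps}$. Propositions \ref{prop:exp} and \ref{prop:deloc} give
$$
\dE\big|\MM(\cA,W_Y)-\dE\,\MM(\cA,G)\big|^2\prec N^{-1+4n\veps}.
$$
This proves \eqref{eq:univ}.

\paragraph{Case (b).} If (X$_\infty$) holds, we take $Y=X$. Then $\Delta_1=\Delta_2=0$, and Proposition \ref{prop:mat} applies with a constant $L$ because $\nu_j\leq C$. This gives the $L^r$ bound.

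Under (X$_4$), we take $r=2$ and $\veps$ as above, and we truncate at $K_i=N^\veps\prod_s\nu_{i_s}^{-1/2}$. For large $N$ we have $1\leq K_i\leq N^{\veps+p/4}$. So we may choose $a\in(3,4)$ such that $K_i^{4-a}\leq N^\veps$, that is,
$$
K_i^{-a}\leq N^{-3\veps}\prod_s\nu_{i_s}^2 .
$$
It follows that $\dP(Y\neq X)\leq CN^{-3\veps}$. By Lemma \ref{le:trunc}, $\Delta_3$ is bounded and $|\Delta_k(i)|\leq CK_i^{k-a}$ for $k\neq3$. Hence Proposition \ref{prop:mat} applies with $L=CN^\veps$, and \eqref{eq:univ} follows from Proposition \ref{prop:exp}.

\paragraph{Conclusion.} For Gaussian entries all $\Delta_k$ vanish. Proposition \ref{prop:exp} then shows that, for connected $\MM$, the variable $\MM(\cA,G)$ is within $O(N^{-1/2})$ of its mean in every $L^r$, and that this mean is bounded. The value of a trace map is the product of the values of its components. Thus \eqref{eq:univ} and the $L^r$ bounds extend to all trace maps, by H\"older's inequality. Almost sure convergence follows from the Borel-Cantelli lemma.

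It remains to deduce freeness. Substituting a word for a vertex does not change the number of components. Substituting $I_N^{\otimes t}$ increases it by at most $t-1$. So each value which appears in the definition of asymptotic freeness is a linear combination, with bounded coefficients, of values $\MM(\cA,W)$. By \eqref{eq:univ}, applied to $W$ and to $G$, it tends to $0$ in probability for $W$ if and only if it does for $G$. Asymptotic freeness thus follows from the Gaussian case \cite[Theorem 1]{BB}. \qed

\subsection{Proof of Proposition \ref{prop:deloc} and Proposition \ref{prop:mat}}

Let $\rho$ be the maximum of $1$ and of the numbers $\rho(T)$ over the pieces $T$ of order at least $2$. By Lemma \ref{le:rows}, every fixed power of $\rho$ is $\prec1$. All entries of these pieces are bounded by $\rho$.

\begin{proof}[Proof of Proposition \ref{prop:deloc}]
Say that two blocks are adjacent if some piece touches both. The weight factorizes over the connected classes of this relation. Moreover the random vertices of a component of $\DD$ all lie in one class. We may therefore assume that there is a single class.

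{\em Step 1: the vectors.} For a random vertex $v$ in a block $b$, let $g_v(i_b)$ be $N^{-(p-1)/2}$ times the product of the factors $|T(i)|$ over the pieces of order $1$ attached to $v$. The number $\sqrt N\nu_j$ bounds both $1$ and the $j$-th coordinate of any such piece. If the $s$-th leg of $v$ is not attached to a piece of order $1$, we obtain
\begin{equation}\label{eq:g1}
g_v(i_b)\leq\eta_s(i_b)\leq\eta(i_b).
\end{equation}
For every random vertex, we obtain
\begin{equation}\label{eq:g2}
g_v(i_b)\leq\sqrt N\,\nu_{i_{b,1}}\eta_1(i_b)\leq C\sqrt N\,\eta(i_b).
\end{equation}
Call $v$ isolated if all its legs are attached to pieces of order $1$. It is then the only random vertex of its component. Choose a random vertex $v_0$, not isolated if possible, and let $b_0$ be its block. There are at most $\gamma(\DD)-1$ isolated vertices other than $v_0$.

{\em Step 2: exploration.} At the start, only $b_0$ is reached. While some block is not reached, choose a piece $T$ which touches both a reached and an unreached block. Let $b^1,\ldots,b^q$ be all the unreached blocks which $T$ touches. Mark one leg of $T$ attached to a reached block, and one leg attached to each $b^t$. Then declare $b^1,\ldots,b^q$ reached.

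In this way each block $b\neq b_0$ is reached through one marked leg, which is the $s_b$-th leg of some vertex of $b$. For this vertex we use the first inequality in \eqref{eq:g1}. For $v_0$ we use the first inequality in \eqref{eq:g2}. For every other vertex we use the bound $\eta$, or $C\sqrt N\eta$ if it is isolated. We bound by $\rho$ the pieces of order at least $2$ which were not chosen. This gives
$$
\Omega(\DD)\prec N^{\gamma(\DD)/2}\sum_{(i_b)_b}\nu_{i_{b_0,1}}\prod_b|\Delta_{|b|}(i_b)|\,\eta_{s_b}(i_b)\,\eta(i_b)^{|b|-1}\prod_{T\text{ chosen}}|T(i)|,
$$
where $s_{b_0}=1$.

{\em Step 3: summation.} We remove the chosen pieces in reverse order. Let $T$ be the last remaining one, and let $b^1,\ldots,b^q$ be the blocks reached through it. No piece chosen before $T$ touches these blocks. Let $j_0,\ldots,j_q$ be the indices on the marked legs of $T$, so that $j_t=i_{b^t,s_{b^t}}$ for $t\geq1$. Let $T'(j_0,\ldots,j_q)$ be the $\ell^2$ norm of $T$ over its unmarked legs. Then $|T(i)|\leq T'(j_0,\ldots,j_q)$, and $\sum_{j_1,\ldots,j_q}T'(j_0,\ldots,j_q)^2\leq\rho^2$ for each $j_0$.

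The sum over $i_{b^1},\ldots,i_{b^q}$ of the factors which depend on these indices is therefore at most
$$
\sum_{j_1,\ldots,j_q}T'(j_0,\ldots,j_q)\prod_{t=1}^qF_{|b^t|}(j_t)\leq\rho\prod_{t=1}^q\|F_{|b^t|}\|_2 .
$$
This bound is uniform in the remaining indices, so we may iterate. At the end only $b_0$ is left, and it contributes $\sum_j\nu_jF_{|b_0|}(j)\leq C\|F_{|b_0|}\|_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mat}]
Every piece is now a vector or a matrix. Let $e$ be the number of matrix pieces. They connect the random vertices within each component, so $e\geq n-\gamma(\DD)$. There are $np-2e$ vector pieces.

Call a pair $h=(b,s)$ a slot. Its index $i_h$ is carried by $q_h$ legs of matrices and by $r_h=|b|-q_h$ vectors, and $\sum_hq_h=2e$. Bounding each vector by $\sqrt N\nu$, we find
$$
\Omega(\DD)\leq L^nN^{n/2-e}\sum_{(i_h)_h}\prod_h\phi_h(i_h)\prod_{T\text{ matrix}}|T(i)|,
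$$
where $\phi_h(j)=\nu_j^{2+(r_h-q_h)/2}$ if $|b|\neq3$, and $\phi_h(j)=\nu_j^{r_h}$ if $|b|=3$.

Let $H$ be the set of slots with $|b|=q_h=3$. For $h\notin H$, \eqref{eq:nu} gives $\phi_h(j)\leq CN^{q_h/4}\nu_j^2$. For $h\in H$, we have $\phi_h(j)=1=N^{q_h/4}N^{-3/4}$. Since $\sum_j\nu_j^2\leq C$, we obtain
$$
\Omega(\DD)\leq CL^nN^{(n-e)/2}\,N^{-3|H|/4}\max_{(i_h)_{h\notin H}}\ \sum_{(i_h)_{h\in H}}\ \prod_{T\text{ matrix}}|T(i)| .
$$
As $n-e\leq\gamma(\DD)$, it remains to show that the last sum is $\prec N^{3|H|/4}$.

View the matrix pieces as the edges of a multigraph on the slots, and consider a connected component of its restriction to $H$, with $t$ slots. Each row and each column of a matrix piece has $\ell^1$ norm at most $\rho\sqrt N$. If $t\geq2$, keep a spanning tree of the component and sum from its leaves. This gives at most $N(\rho\sqrt N)^{t-1}\prec N^{3t/4}$. If $t=1$, the slot has odd degree, so some edge joins it to a slot outside $H$. Keeping this edge gives at most $\rho\sqrt N$. We bound all other edges by $\rho$ and multiply over the components.
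\end{proof}

\section{Obstructions to asymptotic freeness}\label{sec:neg}

In this section $W$ has type $\xi$, and all deterministic tensors are real. We use only entries $X_i$ with $p$ distinct indices. They have the law of $\beta\xi$, where $\beta=((p-1)!)^{-1/2}$.

\subsection{Test families}

Let $m=\lfloor N/(2p)\rfloor$. Fix disjoint subsets $I,J_1,\ldots,J_{p-1}$ of $\INT{N}$ with $|I|=m$ and $|J_t|=2m$. Suppose that $I$ is partitioned into cells of bounded size. We call a tensor {\em local} if its entries are bounded and vanish unless all indices lie in one cell.

\begin{lemma}\label{le:A1}
Let $\cA$ consist of finitely many local tensors for the same cells, of real vectors $x_1,\ldots,x_k$ with $\|x_t\|_2\leq C\sqrt N$, and possibly of a tensor $w^{\otimes n}$, where $w$ is a real unit vector. Assume that $x_1,\ldots,x_k,w$ are pairwise orthogonal and vanish on $I$. Then (A1) holds, and every vector word other than $x_1,\ldots,x_k$ has bounded entries.
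\end{lemma}

\begin{proof}
By orthogonality, a connected map gives $0$ unless it contains only local tensors, only copies of one $x_t$, or only copies of $w^{\otimes n}$. In the first case all its indices lie in one cell. A trace map then has $O(N)$ bounded terms, and a word is local. In the second case the map gives $x_t$ or $\|x_t\|_2^2/N$. In the third it gives a tensor power of $w$ or $1/N$.
\end{proof}

We use the definition of freeness through the following consequence.

\begin{lemma}\label{le:test}
Let $\MM$ be a trace map whose vertices carry $W$ or members of $\cA$, and let $v$ be a deterministic vertex. Assume that every connected trace map formed from $v$ and a subset of the other deterministic vertices of $\MM$ has a value tending to $0$. If $\cA$ and $\{W\}$ are asymptotically free, then $\MM(\cA,W)\to0$ in probability.
\end{lemma}

\begin{proof}
In any reduction of $\MM$, the component of $v$ is either non-monochromatic or one of the maps in the assumption.
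\end{proof}

For $\theta\in[0,1]$, let $d=\lceil m^\theta\rceil$ and $D=d^{p-1}$. Let $x^\theta_t$ be the vector equal to $\sqrt{N/d}$ on $d$ fixed points of $J_t$ and to $0$ elsewhere. We set
$$
y^\theta=W(\cdot,x^\theta_1,\ldots,x^\theta_{p-1}).
$$
The coordinates $(y^\theta_j)_{j\in I}$ are independent. Each has the law of $\beta D^{-1/2}(\xi_1+\cdots+\xi_D)$, where the $\xi_k$ are independent copies of $\xi$. For $K\subset I$, we write $\delta^K_q=\sum_{j\in K}e_j^{\otimes q}$. This tensor is local.

\subsection{Obstructions from the tails}

Fix $I'\subset I$ with $|I'|=\lfloor m/\log N\rfloor$, and let $P=\delta_2^{I'}$ be the associated projection.

\begin{proposition}\label{prop:tails}
Let $p\geq2$.
\begin{enumerate}[(i)]
\item If $W$ is asymptotically free from $\{P\}$, then $\dE|\xi|^a<\infty$ for $0<a<2p/(p-1)$.
\item If $W$ is asymptotically free from $\{P,x^0_1,\ldots,x^0_{p-2}\}$, then $\dE|\xi|^a<\infty$ for $0<a<4$.
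\item If $W$ is asymptotically free from $\{\delta^{I'}_{2n},x^\theta_1,\ldots,x^\theta_{p-1}\}$ for every $n\geq2$, then $\dE|\xi|^a<\infty$ for $0<a<2+2\tau$. Here $\tau=1/(\theta(p-1))$, and $\tau=\infty$ if $\theta=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use two elementary facts. First, if $Z_1,\ldots,Z_k$ are i.i.d., then
\begin{equation}\label{eq:max}
\dP\big(\max_j|Z_j|>t\big)\geq\tfrac12\min\big(1,k\,\dP(|Z_1|>t)\big).
\end{equation}
Second, if $\dP(|\xi|>CN^{c})\prec N^{-c'}$ with $c>0$, then $\dE|\xi|^a<\infty$ for $0<a<c'/c$. In each case below, Lemma \ref{le:test} applies to a vertex carrying $P$ or $\delta_{2n}^{I'}$, because the relevant values are $0$ or $|I'|/N$.

(i) Let $M$ be the positive semi-definite matrix obtained by contracting two copies of $W$ along $p-1$ legs. By Lemma \ref{le:test}, $N^{-1}\Tr[(PM)^n]\to0$ in probability. For $i_1\in I'$, we have $\Tr[(PM)^n]\geq M_{i_1i_1}^n\geq W_i^{2n}$. So with probability tending to $1$, all these entries satisfy $|W_i|\leq N^{1/(2n)}$. By \eqref{eq:max},
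$$
\dP\big(|\xi|>CN^{(p-1)/2+1/(2n)}\big)\prec N^{-p}.
$$
We conclude by letting $n$ grow.

(ii) Now let $M=W(\cdot,\cdot,x^0_1,\ldots,x^0_{p-2})$. The entries $M_{jj'}$ with $j<j'$ in $I'$ are independent copies of $\beta\xi/\sqrt N$. We have $N^{-1}\Tr[(PM)^{2n}]\to0$ in probability, and $\Tr[(PM)^{2n}]\geq M_{jj'}^{2n}$. Hence $\dP(|\xi|>CN^{1/2+1/(2n)})\prec N^{-2}$, and we conclude as before.

(iii) Contracting $\delta_{2n}^{I'}$ with $2n$ copies of $y^\theta$ gives $N^{-1}\sum_{j\in I'}(y^\theta_j)^{2n}\to0$ in probability. By \eqref{eq:max},
$$
\dP\big(|\xi_1+\cdots+\xi_D|>t\big)\prec N^{-1},\qquad t=\beta^{-1}N^{1/(2n)}\sqrt D.
$$
Let $(\xi'_k)$ be an independent copy of $(\xi_k)$. L\'evy's inequality for independent symmetric variables \cite[Proposition 2.3]{LT} gives
$$
\dP\big(\max_{k\leq D}|\xi_k-\xi_k'|>2t\big)\leq2\,\dP\Big(\Big|\sum_{k\leq D}(\xi_k-\xi'_k)\Big|>2t\Big)\prec N^{-1}.
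$$
We apply \eqref{eq:max} again and use $\dP(|\xi'_1|\leq2)\geq3/4$. This yields $\dP(|\xi|>2t+2)\prec(ND)^{-1}$. So $\dE|\xi|^a$ is finite for
$$
a<\frac{1+\theta(p-1)}{1/(2n)+\theta(p-1)/2}.
$$
The right-hand side tends to $2+2\tau$ as $n$ grows.
\end{proof}

\subsection{Obstructions from the cumulants}\label{subsec:cum}

Fix $l\geq3$ and let $\zeta=e^{2\pi\mathrm{i}/l}$. Partition $I$ into $\lfloor m/l\rfloor$ cells $c=\{c(1),\ldots,c(l)\}$ and some unused singletons. We define
$$
f_c=\sum_{t=1}^l\zeta^te_{c(t)},\qquad S=\mathrm{Re}\sum_cf_c^{\otimes l}.
$$
The tensor $S$ is local. Since $f_c^\intercal f_c=\sum_t\zeta^{2t}=0$, contracting two legs of $S$ together gives $0$.

Let $(y_j,z_j)_{j\in I}$ be i.i.d.\ real pairs with finite moments of order $l$. A joint cumulant of order $k$ of $f_c^\intercal y$ and $f_c^\intercal z$ equals $\sum_t\zeta^{kt}$ times the corresponding cumulant of $(y_j,z_j)$. So it vanishes for $1\leq k<l$. The moment-cumulant formula then gives the following form of Good's identity \cite{Good}:
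\begin{equation}\label{eq:good}
\dE\big[(f_c^\intercal y)^{l-1}f_c^\intercal z\big]=l\,\kappa_l(y_j,\ldots,y_j,z_j).
\end{equation}

\begin{proposition}\label{prop:loc}
Let $p\geq1$. If $\dE|\xi|^l<\infty$ and $\kappa_l(\xi)\neq0$, then $W$ is not asymptotically free from $\{S,x_1^0,\ldots,x_{p-1}^0\}$.
\end{proposition}

\begin{proof}
Consider the trace map $N^{-1}S(y^0,\ldots,y^0)$. Lemma \ref{le:test} applies to its vertex $S$, and all the relevant values are exactly $0$. But by \eqref{eq:good} and the law of large numbers, the value of the map tends in probability to $\beta^l\kappa_l(\xi)/(2p)\neq0$.
\end{proof}

\begin{remark}\label{rk:p1}
For $p=1$ this family is $\{S\}$. It satisfies (A2), since the argument of Lemma \ref{le:A1} for local tensors applies to hyper-maps. Thus \cite[Theorem 2]{BB} must be read with $p\geq2$.
\end{remark}

If the vectors are spread over $N^\theta$ points with $\theta>0$, the value of the map above tends to $0$. We now amplify the correction which remains. Let $p\geq2$, and let $\varphi,\psi\in[0,\infty)^m$ be bounded in $\ell^2$, with $\psi\neq0$. For $t\leq p-2$, let $a_t\in\dR^N$ be a copy of $\varphi$ supported in $J_t$. With powers taken entrywise, define two vectors supported in $J_{p-1}$ by
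$$
a_{p-1}=(\psi,2\psi),\qquad w=\frac{(-2\psi^{l-1},\psi^{l-1})}{\sqrt5\,\|\psi^{l-1}\|_2}.
$$
Then $w$ is a unit vector orthogonal to $a_{p-1}$, while
\begin{equation}\label{eq:overlap}
\sum_j(a_{p-1})_j^{l-1}w_j=\frac{2^{l-1}-2}{\sqrt5}\,\|\psi\|_{2l-2}^{l-1}.
\end{equation}
Let $x_t=\sqrt Na_t$. For odd $n$, we consider the family
$$
\cA_n=\{S,\;x_1,\ldots,x_{p-1},\;w^{\otimes n}\},
$$
which satisfies (A1) by Lemma \ref{le:A1}. We set
$$
y=W(\cdot,x_1,\ldots,x_{p-1}),\qquad z=W(\cdot,x_1,\ldots,x_{p-2},\sqrt Nw),\qquad\Phi=N^{-1/2}S(y,\ldots,y,z).
$$

\begin{lemma}\label{le:amp}
If $W$ is asymptotically free from $\cA_n$, then $N^{-1/n}\Phi\to0$ in probability.
\end{lemma}

\begin{proof}
Attach to each leg of $w^{\otimes n}$ a copy of $W$. Attach to the other legs of this copy the vectors $x_1,\ldots,x_{p-2}$ and a copy of $S$. Attach a copy of $y$ to each remaining leg of each copy of $S$. We obtain a connected trace map with value $\Phi^n/N$.

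Only one vertex carries $w^{\otimes n}$. Since $n$ is odd, it is adjacent to another vertex in any trace map which contains it. If that vertex is deterministic, the value is $0$ by orthogonality. So Lemma \ref{le:test} applies.
\end{proof}

\begin{lemma}\label{le:Phi}
Suppose that the entries of $X$ which enter $\Phi$ are independent copies of $\beta\tilde\xi$, where $\dE\tilde\xi^2\leq1$ and $\dE\tilde\xi^{2l}<\infty$. The variable $\tilde\xi$ may depend on $N$ and need not be centered. Set $\mu=\|\varphi\|_\infty^{p-2}\max(\|\psi\|_\infty,\|w\|_\infty)$. Then, for large $N$,
$$
|\dE\Phi|\geq C^{-1}|\kappa_l(\tilde\xi)|\,\sqrt N\,\|\varphi\|_l^{l(p-2)}\|\psi\|_{2l-2}^{l-1},\qquad\mathrm{Var}\,\Phi\leq C\big(1+\mu^{2l-2}\,\dE\tilde\xi^{2l}\big).
$$
\end{lemma}

\begin{proof}
The pairs $(y_j,z_j)_{j\in I}$ are i.i.d. By multilinearity and independence,
$$
\kappa_l(y_j,\ldots,y_j,z_j)=\beta^l\kappa_l(\tilde\xi)\,\|\varphi\|_l^{l(p-2)}\sum_k(a_{p-1})_k^{l-1}w_k .
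$$
The first claim follows from \eqref{eq:good} and \eqref{eq:overlap}.

The cells give independent contributions to $\Phi$. By H\"older's inequality,
$$
\mathrm{Var}\,\Phi\leq\max\big(\dE|f_c^\intercal y|^{2l},\,\dE|f_c^\intercal z|^{2l}\big).
$$
Since $\sum_t\zeta^t=0$, each of $f_c^\intercal y$ and $f_c^\intercal z$ has the form $\sum_kZ_k$ with independent $Z_k=\lambda_k(\tilde\xi_k-\dE\tilde\xi)$, where $\sum_k|\lambda_k|^2\leq C$ and $|\lambda_k|\leq C\mu$. The second claim follows from Rosenthal's inequality \cite{Ros}, which states that $\dE|\sum_kZ_k|^{2l}\leq C(\sum_k\dE|Z_k|^2)^l+C\sum_k\dE|Z_k|^{2l}$ for independent centered variables.
\end{proof}

\subsection{Proofs of Theorem \ref{th:orders}, Theorem \ref{th:theta} and Theorem \ref{th:sharp}}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $\varphi$ and $\psi$ consist of the $m$ largest moduli of the coordinates of $u$ and of $v$ respectively. Then $(m/N)\|u\|_q^q\leq\|\varphi\|_q^q\leq\|u\|_q^q$, and similarly for $\psi$ and $v$. Since \eqref{eq:D} fails, Lemma \ref{le:Phi} with $\tilde\xi=\xi$ gives $\delta>0$ and a subsequence along which $|\dE\Phi|\geq N^\delta$ and $\mathrm{Var}\,\Phi\leq C$.

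Choose an odd $n>1/\delta$. Let $\cA=\cA_n$ along the subsequence, and let all its members be $0$ for the other values of $N$. By Chebyshev's inequality and Lemma \ref{le:amp}, applied along the subsequence, $\cA$ is not asymptotically free from $W$. Lemma \ref{le:A1} gives (A1) and the bound on the elements of $\cV(\cA)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:theta}]
Assume first the two conditions on $\xi$, and let $\cA$ be $\theta$-delocalized and satisfy (A1). For $u\in\cV(\cA)$ and $q\geq2$,
$$
\|u\|_q^q\leq\|u\|_\infty^{q-2}\|u\|_2^2\prec N^{-\theta(q-2)/2}.
$$
The left-hand sides of \eqref{eq:D} and \eqref{eq:T} are thus $\prec N^{-(l-2)/(2\tau)}$ and $\prec N^{-(\alpha-2)/(2\tau)}$ respectively. So Theorem \ref{th:main}(a) applies with $l=\lceil2+\tau\rceil$ and $\alpha=2+2\tau$.

Conversely, assume that $W$ is asymptotically free from all such families. By Lemma \ref{le:A1}, they include those of Proposition \ref{prop:tails}(iii). This gives the moment condition.

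Suppose that $\kappa_l(\xi)\neq0$ for some integer $3\leq l<2+\tau$. Let $\varphi=\psi$ be equal to $d^{-1/2}$ on $d$ points and to $0$ elsewhere. By Lemma \ref{le:A1}, the families $\cA_n$ are $\theta$-delocalized. The number $D$ is of order $N^{1/\tau}$, we have $\mu\leq CD^{-1/2}$, and
$$
\sqrt N\,\|\varphi\|_l^{l(p-2)}\|\psi\|_{2l-2}^{l-1}=\sqrt N\,D^{1-l/2}\geq C^{-1}N^\delta,\qquad\delta=\frac12-\frac{l-2}{2\tau}>0.
$$
Let $K=N^{\delta/(2l)}\sqrt D$ and $\tilde\xi=\xi\IND_{|\xi|\leq K}$. At most $2mD$ copies of $\xi$ enter $\Phi$. The probability that one of them exceeds $K$ in modulus is at most $CNDK^{-a}$, which tends to $0$ if $a$ is close enough to $2+2\tau$. So we may replace $\xi$ by $\tilde\xi$ in $\Phi$.

We have $\kappa_l(\tilde\xi)\to\kappa_l(\xi)$ and $\dE\tilde\xi^{2l}\leq K^{2l-2}$. After the replacement, Lemma \ref{le:Phi} gives $|\dE\Phi|\geq C^{-1}N^\delta$ and $\mathrm{Var}\,\Phi\leq CN^{\delta}$. Hence $|\Phi|\geq N^{\delta}/(2C)$ with probability tending to $1$. This contradicts Lemma \ref{le:amp} for odd $n>1/\delta$.
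\end{proof}

\begin{proof}[Proof of Theorem \ref{th:orders}]
(i) By parity, a family of tensors of even orders has no vector word, so it is $1$-delocalized. For $\theta=1$ we have $\tau\leq1$ and $2+2\tau=2p/(p-1)$. Sufficiency thus follows from Theorem \ref{th:theta}. Necessity follows from Proposition \ref{prop:tails}(i).

(ii) Sufficiency is Theorem \ref{th:main}(b). Necessity follows from Proposition \ref{prop:tails}(ii) and Lemma \ref{le:A1}.

(iii) Sufficiency is \cite[Theorem 1]{BB}. For necessity, note that $\cO$ contains an odd integer $o$ and an integer $o'\geq3$. Let $q\in\{3,4\}$ have the parity of $o'$. Fix $l\geq3$, and let $B=\sum_cf_ce_{c(1)}^\intercal$. By Lemma \ref{le:A1}, the family
$$
\cB=\{x^0_1,\ldots,x^0_{p-1},\;\delta_1^I,\;\delta^I_q,\;P,\;\mathrm{Re}\,B,\;\mathrm{Im}\,B\}
$$
satisfies (A1).

Replace each vector of $\cB$, and the tensor $\delta^I_q$, by its tensor product with the power $(I_N/N)^{\otimes k}$ which brings its order to $o$, respectively $o'$. The new family $\cA$ has its orders in $\cO$. It satisfies (A1): splitting such a vertex into its $k+1$ factors creates at most $k$ components, and this is compensated by the factor $N^{-k}$. So $W$ is asymptotically free from $\cA$. By the definition, $W$ is then asymptotically free from any finite family of fixed linear combinations of words in $\cA$.

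Each member of $\cB$ is a word in $\cA$, obtained by closing the added identity factors into loops. Every $\delta^I_k$ with $k\geq3$ is a word in $\delta^I_q$ and $\delta^I_1$. Applying $P$ to each leg of $\delta^I_{2n}$ gives $\delta_{2n}^{I'}$. Applying $B$ to each leg of $\delta^I_l$ gives $\sum_cf_c^{\otimes l}$, so $S$ is a fixed linear combination of words in $\cA$.

Proposition \ref{prop:tails}(iii) with $\theta=0$ now shows that $\xi$ has finite moments of all orders. Proposition \ref{prop:loc} shows that $\kappa_l(\xi)=0$. Since $l\geq3$ is arbitrary and the Gaussian law is determined by its moments, $\xi$ is Gaussian.
\end{proof}

\end{document}
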